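\documentclass[11pt,reqno]{article}
\usepackage{fullpage,enumerate,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{assumption}[thm]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{Support}

\title{A short characterisation of the GFF, without moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
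We give a short proof of a theorem of Berestycki, Powell and Ray: a conformally invariant planar field with the domain Markov property, Dirichlet boundary conditions and $(1+\eps)$ moments is a multiple of the Gaussian free field. The proof is self-contained and never uses the moment assumption, which answers a question of those authors. The main idea is to write the Markov property as a single identity for the characteristic functional. Used in many discs near the boundary, this identity produces second moments. Used in one small disc, it becomes Gaussian integration by parts.
\end{abstract}

\section{Introduction}

Among random generalised functions in the plane, the \textbf{Gaussian free field} (GFF) is singled out by \textbf{conformal invariance} and the \textbf{domain Markov property}. Berestycki, Powell and Ray proved this first for fields with four moments \cite{BPR1}, and then for fields with $(1+\eps)$ moments \cite{BPR2}. The purpose of this article is to give an elementary proof of the second result that does not pass through the first.

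We work in the setting of \cite{BPR2}. For each proper simply connected domain $D\subset\C$ we are given a real stochastic process $h^D=((h^D,\phi))_{\phi\in C_c^\infty(D)}$, with law $\Gamma^D$. It is linear, meaning that each identity $(h^D,a\phi+b\psi)=a(h^D,\phi)+b(h^D,\psi)$ holds almost surely.

Let $G_D$ be the Dirichlet Green function of $-\Delta$ in $D$, and let $\D$ be the unit disc. For $\phi\in C_c^\infty(D)$ put
\[
\|\phi\|_{-1}^2=\iint G_D(x,y)\phi(x)\phi(y)\,dx\,dy,
\qquad
d(\phi)=\sup\{\operatorname{dist}(z,\partial D):z\in\supp(\phi)\},
\]
with $d(0)=0$. A conformal map $F$ defined on $D$ transports test functions as densities:
\[
F_*\phi=|(F^{-1})'|^2\,(\phi\circ F^{-1}),\qquad F^*\phi=|F'|^2\,(\phi\circ F).
\]
We extend $F_*\phi$ by zero outside $F(D)$. Note that $F^*F_*\phi=\phi$.

\begin{assumption}\label{ass}
The family $(\Gamma^D)_D$ has the following three properties.
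\begin{enumerate}[(A)]
\item \textbf{(Dirichlet boundary conditions)} If $\phi_n\in C_c^\infty(\D)$ are non-negative, $d(\phi_n)\to0$ and $\|\phi_n\|_{-1}\to0$, then $(h^\D,\phi_n)\to0$ in probability.

\item \textbf{(Conformal invariance)} For each conformal bijection $F:D\to D'$, the process $((h^{D'},F_*\phi))_{\phi\in C_c^\infty(D)}$ has law $\Gamma^D$.

\item \textbf{(Domain Markov property)} For each Jordan domain $D'\subset D$, the field $h^D$ is a sum $h_D^{D'}+\varphi_D^{D'}$ of two independent linear processes indexed by $C_c^\infty(D)$, such that:
\begin{itemize}
\item on $C_c^\infty(D')$, the process $\varphi_D^{D'}$ is a.s.\ given by a harmonic function in $D'$;
\item on $C_c^\infty(D')$, the process $h_D^{D'}$ has law $\Gamma^{D'}$;
\item $(h_D^{D'},\phi)=0$ a.s.\ whenever $\supp(\phi)\subset D\setminus D'$.
\end{itemize}
\end{enumerate}
\end{assumption}

All three are part of \cite[Assumptions 1.1]{BPR2}. There it is also assumed that $(h^D,\phi)$ is centred with a finite moment of some order $\xi>1$, that it is continuous in probability as a function of $\phi$, and that the convergence in (A) holds in $L^1$. We will need none of these.

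\begin{defn}
The zero boundary Gaussian free field $h^D_{\mathrm{GFF}}$ is the centred Gaussian process indexed by $C_c^\infty(D)$ with covariance $(\phi,\psi)\mapsto\iint G_D(x,y)\phi(x)\psi(y)\,dx\,dy$.
\end{defn}

The whole argument takes place in the disc. From now on $h=h^\D$ and $G=G_\D$, a \emph{test function} is an element of $C_c^\infty(\D)$, and
\[
(f,g)=\int_\D fg,\qquad G\psi(x)=\int_\D G(x,y)\psi(y)\,dy,\qquad \Phi(\phi)=\E\big[e^{i(h,\phi)}\big].
\]
Sections \ref{sec:elem}--\ref{sec:end} are devoted to the following statement.

\begin{prop}\label{prop:main}
Under Assumptions \ref{ass}, there are constants $C<\infty$ and $\kappa\in\R$ such that:
\begin{enumerate}[(1)]
\item $\E[(h,\psi)^2]\le C\|\psi\|_{-1}^2$ and $\E[(h,\psi)]=0$ for every test function $\psi\ge0$;
\item for all test functions $\psi$ and $\phi$, the variable $(h,\psi)$ is square integrable and
\begin{equation}\label{eq:ibp}
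\E\big[(h,\psi)\,e^{i(h,\phi)}\big]=i\kappa\,(G\psi,\phi)\,\Phi(\phi).
\end{equation}
\end{enumerate}
\end{prop}

Our main result follows at once. It contains \cite[Theorem 1.4]{BPR2}, and it settles \cite[Question 1.6]{BPR2}, which asks how far the moment assumption can be weakened.

\begin{thm}\label{thm:main}
Under Assumptions \ref{ass}, there is $\sigma\ge0$ such that $h^D$ has the law of $\sigma h^D_{\mathrm{GFF}}$ for every $D$.
\end{thm}

\begin{proof}
Taking $\phi=t\psi$ in \eqref{eq:ibp} gives $\frac{d}{dt}\Phi(t\psi)=-\kappa t\|\psi\|_{-1}^2\Phi(t\psi)$, so that
\[
\Phi(t\psi)=\exp\big(-\tfrac12\kappa t^2\|\psi\|_{-1}^2\big).
\]
Since $|\Phi|\le1$, we have $\kappa=\sigma^2$ for some $\sigma\ge0$. Thus every $(h,\psi)$ is a centred Gaussian variable of variance $\sigma^2\|\psi\|_{-1}^2$. By linearity and polarisation, $h$ has the law of $\sigma h^\D_{\mathrm{GFF}}$. For general $D$, apply (B) to a Riemann map and use the conformal invariance of the Green function.
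\end{proof}

\paragraph{Proof idea:} We first describe the existing arguments, and then ours.\medskip

\emph{Earlier proofs.} The proof in \cite{BPR2} has two stages. The first establishes fourth moments. Certain averages of the field over semicircles are shown to form a harness, and hence a Brownian motion, by extending a theorem of Weso{\l}owski \cite{Wes}. Boundary estimates for the harmonic part of the field, and an average over rotations, then show that circle averages are Gaussian, and the field is recovered from these. The second stage is the theorem of \cite{BPR1}, which identifies the two-point function and proves joint Gaussianity using four-point estimates and the Dubins--Schwarz theorem.

Two alternatives to the second stage have appeared since. Aru and Powell \cite{AP} use spherical harmonics. Aru and Woessner \cite{AW} resample the field in small balls and show that the resulting dynamics converge to the stochastic heat equation. Both assume fourth moments, so neither replaces the first stage.\medskip

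\emph{Sketch of proof of Proposition \ref{prop:main}.} A harmonic function integrates to zero against the Laplacian of a test function. This lets us eliminate the harmonic part from (C), leaving an identity that involves only $\Phi$ (Lemma \ref{lem:markov}). We make no other use of the Markov property.

For (1), put $N$ conformal copies of $\psi$ in disjoint discs near the boundary. They are almost orthogonal in $H^{-1}$, so their sum has norm of order $\sqrt N$. If $\psi$ is small, (A) and the Markov property then give $|\Phi(\psi/\sqrt N)|^N\ge1/2$ for all large $N$. This is the scaling of the central limit theorem, and it forces a finite variance.

For (2), differentiate the identity in a disc of radius $\eps$ around $z$. Rescaled to $\D$, the function $\phi$ is nearly the small constant $\eps^2\phi(z)$. A first order expansion then gives \eqref{eq:ibp} when $\psi$ is the Laplacian of a test function, and (1) extends it to all $\psi$. Gaussianity and the covariance are thus obtained together.

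The use of small discs in (2) is closest to \cite{AW}, and can be seen as a static counterpart of their dynamics. Recognising a Gaussian law by integration by parts is Stein's idea \cite{Stein}, used here through the characteristic function as in Tikhomirov \cite{Tik}. In physics, \eqref{eq:ibp} is known as the Schwinger--Dyson equation of the free field.

\begin{remark}
It is the boundary condition that replaces the moment assumption. Cauchy white noise, defined by $\E[e^{i(h^D,\phi)}]=\exp(-\int|\phi|)$, satisfies (B) and (C), with harmonic function zero. It has all moments of order less than one, but it violates (A). Our proof of (1) uses the $H^{-1}$ form of (A) from \cite{BPR2}, which puts no bound on $\int\phi_n$. The boundary conditions in \cite{BPR1,AP,AW} concern only sequences of bounded mass, and \cite{AP,AW} work in any dimension $d\ge2$ without conformal invariance. Theorem \ref{thm:main} does not contain those results.
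\end{remark}

\begin{question}
Does Theorem \ref{thm:main} remain true, still without moments, if (A) is assumed only for radially symmetric sequences of bounded mass?
\end{question}

\section{Some elementary lemmas}\label{sec:elem}

\subsection{The Markov property as an identity}

By an \emph{embedding} we mean a M\"obius map $F$ with $F(\overline\D)\subset\D$, viewed as a map on $\D$.

\begin{lemma}\label{lem:markov}
Let $F$ be an embedding and $B=F(\D)$. For every test function $f$ and every $\phi\in C_c^\infty(\D\setminus\partial B)$,
\begin{equation}\label{eq:markov}
\Phi(\phi+F_*\Delta f)\,\Phi(F^*\phi)=\Phi(\phi)\,\Phi(F^*\phi+\Delta f).
\end{equation}
\end{lemma}

\begin{proof}
Write $h=h_\D^B+\varphi_\D^B$ as in (C). Both $\phi\one_B$ and $\phi\one_{\D\setminus B}$ are test functions, so $(h_\D^B,\phi)=(h_\D^B,\phi\one_B)$ a.s. By (B), this variable has the law of $(h,F^*\phi)$. Independence gives
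\[
\Phi(\phi)=c\,\Phi(F^*\phi),\qquad\text{where } c=\E\big[e^{i(\varphi_\D^B,\phi)}\big].
\]
Now $F_*\Delta f=\Delta(f\circ F^{-1})$ is the Laplacian of an element of $C_c^\infty(B)$, so $(\varphi_\D^B,F_*\Delta f)=0$ a.s. Replacing $\phi$ by $\phi+F_*\Delta f$ therefore leaves $c$ unchanged:
\[
\Phi(\phi+F_*\Delta f)=c\,\Phi(F^*\phi+\Delta f).
\]
Hence both sides of \eqref{eq:markov} equal $c\,\Phi(F^*\phi)\,\Phi(F^*\phi+\Delta f)$.
\end{proof}

\subsection{Moving test functions to the boundary}

The two lemmas of this subsection are deterministic. Recall that
\[
G(x,y)=\frac1{2\pi}\log\left|\frac{1-x\bar y}{x-y}\right|.
\]
This kernel is positive, square integrable and invariant under conformal automorphisms of $\D$. It tends to $0$ when $x$ and $y$ tend to distinct boundary points. For a test function $\psi$, the function $G\psi$ is the unique smooth solution of $-\Delta u=\psi$ that tends to $0$ at $\partial\D$.

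The first lemma is a smooth form of the classical sweeping (balayage) of a measure.

\begin{lemma}\label{lem:sweep}
Let $\psi\ge0$ be a test function. There are test functions $f_n$, converging uniformly to $G\psi$, such that $\psi_n=\psi+\Delta f_n$ satisfies
\[
\psi_n\ge0,\qquad d(\psi_n)\to0,\qquad \|\psi_n\|_{-1}\to0.
\]
\end{lemma}

\begin{proof}
We may assume $\psi\neq0$, so that $u=G\psi$ is strictly positive in $\D$. Fix a smooth convex function $\theta$ with $\theta(x)=0$ for $x\le1/2$ and $\theta(x)=x-1$ for $x\ge2$. Then $0\le\theta'\le1$, and $0\le x-\theta(x)\le1$ for $x\ge0$.

Set $f_n=\theta(nu)/n$. This is a test function because $u$ tends to $0$ at $\partial\D$, and $0\le u-f_n\le1/n$. By the chain rule,
\[
\psi_n=(1-\theta'(nu))\,\psi+n\,\theta''(nu)\,|\nabla u|^2\ge0.
\]
The support of $\psi_n$ lies in $\{u\le2/n\}$, so $d(\psi_n)\to0$. Finally $G\psi_n=u-f_n$ and $\int\psi_n=\int\psi$, so $\|\psi_n\|_{-1}^2=(u-f_n,\psi_n)\le\frac1n\int\psi$.
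\end{proof}

\begin{lemma}\label{lem:spread}
Let $\psi\neq0$ be a test function, $r\in(0,1)$ and $N\ge1$. There are conformal automorphisms $M_1,\dots,M_N$ of $\D$ such that the discs $M_j(r\D)$ are disjoint and $g=\sum_j(M_j)_*\psi$ satisfies
\[
d(g)\le1/N,\qquad \|g\|_{-1}^2\le2N\|\psi\|_{-1}^2.
\]
\end{lemma}

\begin{proof}
Take $M_j(z)=e^{2\pi ij/N}(z+s)/(1+sz)$ with $s\in(0,1)$. As $s\uparrow1$, these maps converge, uniformly on compact subsets of $\D$, to $N$ distinct points of $\partial\D$. So for $s$ near $1$ the discs are disjoint and $d(g)\le1/N$. In the sum
\[
\|g\|_{-1}^2=\sum_{j,k}\iint G(M_j(x),M_k(y))\,\psi(x)\psi(y)\,dx\,dy,
\]
each diagonal term equals $\|\psi\|_{-1}^2$, and every other term tends to $0$ as $s\uparrow1$.
\end{proof}

\section{Existence of second moments}\label{sec:mom}

The next lemma plays the role of the Markov property in several discs at once, as used in \cite{BPR1,AP}.

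\begin{lemma}\label{lem:product}
Let $F_1,\dots,F_N$ be embeddings with disjoint images, and let $\psi\ge0$ be a test function. Then
\[
\Big|\Phi\Big(\sum_{j=1}^N(F_j)_*\psi\Big)\Big|\le|\Phi(\psi)|^N.
\]
\end{lemma}

\begin{proof}
Take $f_n$ and $\psi_n$ from Lemma \ref{lem:sweep}. For fixed $n$, replace $\psi$ by $\psi_n$ in one disc at a time:
\[
g_k=\sum_{j\le k}(F_j)_*\psi_n+\sum_{j>k}(F_j)_*\psi,\qquad 0\le k\le N.
\]
The supports of these functions avoid the boundaries of all the discs $F_j(\D)$. Moreover $g_k=g_{k-1}+(F_k)_*\Delta f_n$ and $F_k^*g_{k-1}=\psi$. So \eqref{eq:markov} reads $\Phi(g_k)\Phi(\psi)=\Phi(g_{k-1})\Phi(\psi_n)$, and by induction
\[
\Phi(g_0)\,\Phi(\psi_n)^N=\Phi(g_N)\,\Phi(\psi)^N.
\]
The right side has modulus at most $|\Phi(\psi)|^N$. On the left, $g_0$ does not depend on $n$, and $\Phi(\psi_n)\to1$ as $n\to\infty$ by (A).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}\,(1)]
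There is $\delta>0$ such that
\begin{equation}\label{eq:delta}
|\Phi(g)|\ge1/2\quad\text{for all test functions $g\ge0$ with $d(g)\le\delta$ and $\|g\|_{-1}\le\delta$.}
\end{equation}
Otherwise, counterexamples for $\delta=1/n$ would form a sequence contradicting (A).

Let $\psi\ge0$ be a non-zero test function. By linearity we may assume $\|\psi\|_{-1}=\delta/2$. Write $R(z)=rz$. As $r\uparrow1$, the difference $G(rx,ry)-G(x,y)$ tends to $0$ uniformly over distinct $x,y\in\supp(\psi)$. So we can fix $r<1$ with $\|R_*\psi\|_{-1}^2\le2\|\psi\|_{-1}^2$.

For $N\ge1/\delta$, apply Lemma \ref{lem:spread} to $R_*\psi$. The maps $F_j=M_j\circ R$ are embeddings with disjoint images, and $g=\sum_j(F_j)_*(\psi/\sqrt N)$ satisfies $d(g)\le\delta$ and $\|g\|_{-1}^2\le4\|\psi\|_{-1}^2=\delta^2$. By Lemma \ref{lem:product} and \eqref{eq:delta},
\[
|\Phi(\psi/\sqrt N)|^N\ge|\Phi(g)|\ge1/2.
\]

We finish with the textbook passage from a characteristic function to a second moment. If $X$ and $X'$ are independent copies of $(h,\psi)$, then
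\[
\E\Big[N\Big(1-\cos\frac{X-X'}{\sqrt N}\Big)\Big]
=N\big(1-|\Phi(\psi/\sqrt N)|^2\big)\le N(1-4^{-1/N})\le\log4.
\]
Fatou's lemma gives $\frac12\E[(X-X')^2]\le\log4$. By Fubini's theorem $X$ is square integrable, and so $\operatorname{Var}(X)\le\log4=C\|\psi\|_{-1}^2$, where $C=4\delta^{-2}\log4$.

It remains to check that $\E[X]=0$, which in \cite{BPR2} is an assumption. Apply Lemma \ref{lem:spread} to $\psi$ itself, and let $A_N=\frac1N\sum_j(h,(M_j)_*\psi)$. By (A), $A_N\to0$ in probability. By (B), $A_N$ is an average of variables distributed as $X$, so it has mean $\E[X]$ and is bounded in $L^2$. Uniform integrability gives $\E[X]=0$.
\end{proof}

\begin{corollary}\label{cor:L2}
The map $\phi\mapsto(h,\phi)$ extends to a bounded linear map from the real space $L^2(\D)$ to the centred variables in $L^2(\mathbb P)$.
\end{corollary}

\begin{proof}
Since $G$ is square integrable, part (1) gives $\|(h,\psi)\|_{L^2(\mathbb P)}\le C'\|\psi\|_2$ for test functions $\psi\ge0$. Given any test function $\phi$, choose a test function $0\le\chi\le1$ equal to $1$ on $\supp(\phi)$, and put $g=\chi\sqrt{\phi^2+\eta}$ with $\eta>0$. Then $\phi$ is the difference of the test functions $(g\pm\phi)/2$, which lie between $0$ and $g$. So $(h,\phi)$ is centred, with norm at most $2C'\|g\|_2$. This bound tends to $2C'\|\phi\|_2$ as $\eta\to0$, and test functions are dense in $L^2(\D)$.
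\end{proof}

\section{Gaussian integration by parts}\label{sec:ibp}

By Corollary \ref{cor:L2}, both $\Phi(\phi)$ and
\[
S(\psi,\phi)=\E\big[(h,\psi)\,e^{i(h,\phi)}\big]=-i\,\frac{d}{dt}\Big|_{t=0}\Phi(\phi+t\psi)
\]
are defined for all $\psi,\phi\in L^2(\D)$, and $S(\cdot,\phi)$ is a bounded linear functional. If $K$ is the norm of the map in that corollary, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:lip}
|\Phi(\phi)-\Phi(\tilde\phi)|\le K\|\phi-\tilde\phi\|_2,
\qquad
|S(\psi,\phi)-S(\psi,\tilde\phi)|\le K^2\|\psi\|_2\|\phi-\tilde\phi\|_2.
\end{equation}
Fix a test function $\rho$ with $\int\rho=1$, write $\one$ for the constant function $1$ on $\D$, and define
\[
\kappa=\E\big[(h,-\Delta\rho)\,(h,\one)\big].
\]
The function $s\mapsto S(-\Delta\rho,s\one)$ vanishes at $0$ because $h$ is centred. By dominated convergence its derivative there is $i\kappa$. That is,
\begin{equation}\label{eq:taylor}
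S(-\Delta\rho,s\one)=i\kappa s+o(s)\qquad\text{as } s\to0.
\end{equation}

\begin{lemma}\label{lem:local}
For all test functions $f$ and $\phi$, we have $S(-\Delta f,\phi)=i\kappa\,(f,\phi)\,\Phi(\phi)$.
\end{lemma}

\begin{proof}
Let $F$ be an embedding with image $B$. The operator $F^*$ is bounded on $L^2(\D)$, and $C_c^\infty(\D\setminus\partial B)$ is dense in $L^2(\D)$. So by \eqref{eq:lip}, the identity \eqref{eq:markov} holds for every $\phi\in L^2(\D)$. Apply it with $-t\rho$ in place of $f$, and differentiate at $t=0$:
\begin{equation}\label{eq:diff}
S(-F_*\Delta\rho,\phi)\,\Phi(F^*\phi)=\Phi(\phi)\,S(-\Delta\rho,F^*\phi).
\end{equation}

Now take $F(w)=z+\eps w$, with $z\in\supp(f)$ and $\eps<\operatorname{dist}(\supp(f),\partial\D)$. All error terms below are uniform in $z$ as $\eps\to0$. Writing $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$, we have
\[
F_*\Delta\rho=\eps^2\Delta\rho_\eps(\cdot-z),\qquad F^*\phi=\eps^2\phi(z+\eps\,\cdot).
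\]
As $\phi$ is Lipschitz, $\|F^*\phi-\eps^2\phi(z)\one\|_2=O(\eps^3)$. Hence \eqref{eq:lip} and \eqref{eq:taylor} give
\[
\Phi(F^*\phi)=1+O(\eps^2),\qquad S(-\Delta\rho,F^*\phi)=i\kappa\,\eps^2\phi(z)+o(\eps^2).
\]
Substituting in \eqref{eq:diff} and dividing by $\eps^2\Phi(F^*\phi)$, we obtain
\[
S(-\Delta\rho_\eps(\cdot-z),\phi)=i\kappa\,\phi(z)\,\Phi(\phi)+o(1).
\]
Multiply by $f(z)$ and integrate over $z$. The functional $S(\cdot,\phi)$ is integration against a (complex) function in $L^2(\D)$, so Fubini's theorem yields
\[
S(-\Delta(f*\rho_\eps),\phi)=i\kappa\,(f,\phi)\,\Phi(\phi)+o(1).
\]
The lemma follows, since $\Delta(f*\rho_\eps)=(\Delta f)*\rho_\eps\to\Delta f$ in $L^2(\D)$.
\end{proof}

\section{End of the proof}\label{sec:end}

\begin{proof}[Proof of Proposition \ref{prop:main}\,(2)]
Square integrability is contained in Corollary \ref{cor:L2}. Both sides of \eqref{eq:ibp} are linear in $\psi$, and every test function is a difference of two non-negative ones, so we may assume $\psi\ge0$. Write $\psi=-\Delta f_n+\psi_n$ as in Lemma \ref{lem:sweep}. By Lemma \ref{lem:local},
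\[
S(\psi,\phi)=i\kappa\,(f_n,\phi)\,\Phi(\phi)+S(\psi_n,\phi).
\]
As $n\to\infty$ we have $(f_n,\phi)\to(G\psi,\phi)$, while $|S(\psi_n,\phi)|^2\le C\|\psi_n\|_{-1}^2\to0$ by part (1). This proves \eqref{eq:ibp}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AP}
J.~Aru and E.~Powell.
A characterisation of the continuum Gaussian free field in arbitrary dimensions.
\emph{J. \'Ec. polytech. Math.}, 9:1101--1120, 2022.

\bibitem{AW}
J.~Aru and G.~Woessner.
A martingale-type characterisation of the Gaussian free field and fractional Gaussian free fields.
arXiv:2407.16261, 2024.

\bibitem{BPR1}
N.~Berestycki, E.~Powell, and G.~Ray.
A characterisation of the Gaussian free field.
\emph{Probab. Theory Related Fields}, 176:1259--1301, 2020.

\bibitem{BPR2}
N.~Berestycki, E.~Powell, and G.~Ray.
$(1+\eps)$ moments suffice to characterise the GFF.
\emph{Electron. J. Probab.}, 26, no.~44, 1--25, 2021. arXiv:2005.02349.

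\bibitem{Stein}
C.~Stein.
A bound for the error in the normal approximation to the distribution of a sum of dependent random variables.
In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol.~II, pages 583--602, 1972.

\bibitem{Tik}
A.~N. Tikhomirov.
On the convergence rate in the central limit theorem for weakly dependent random variables.
\emph{Theory Probab. Appl.}, 25:790--809, 1980.

\bibitem{Wes}
J.~Weso{\l}owski.
Stochastic processes with linear conditional expectation and quadratic conditional variance.
\emph{Probab. Math. Statist.}, 14:33--44, 1993.

\end{thebibliography}

\end{document}
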